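# The discrete Liouville theorem without Cauchy's rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinkall and Springborn proved that, for $n\ge 3$, two locally Delaunay discrete domains in $\mathbb R^n$ are discretely conformally equivalent if and only if they are Möbius equivalent. Their proof delegates the hard part to Cauchy's rigidity theorem and its higher-dimensional generalization. We give a short proof that quotes no rigidity theorem. We slide a point along a ray until it touches one of finitely many balls, and then apply the divergence theorem at a single vertex. The argument is the same in every dimension $n\ge3$, and cospherical configurations need no separate treatment.

## 1. Introduction

### The theorem

Let $K$ be a simplicial complex in $\mathbb R^n$ that is locally finite, meaning that each point of $|K|$ has a neighbourhood meeting only finitely many simplices. A vertex is *interior* if it lies in the interior of $|K|$. Following [PS], $K$ is a *discrete domain* if

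1. every simplex is a face of an $n$-simplex,
2. every $n$-simplex has an interior vertex, and
3. the interior vertices induce a connected subgraph of the 1-skeleton.

It is *locally Delaunay* if the open circumball $D_\sigma$ of each $n$-simplex $\sigma$ contains no vertex of an $n$-simplex sharing an $(n-1)$-face with $\sigma$.

**Theorem** (Pinkall–Springborn [PS]). *Let $n\ge3$, and let $v\mapsto v'$ be a combinatorial isomorphism between locally Delaunay discrete domains $K,K'$ in $\mathbb R^n$. The following are equivalent.*

**(a)** *There is a real function $u$ on the vertices such that $|v'-w'|=e^{(u(v)+u(w))/2}\,|v-w|$ for every edge $[v,w]$ of $K$.*

**(b)** *There is a Möbius transformation $T$ with $T(v)=v'$ for every vertex $v$.*

### Previous proofs

The only proof I know is that of [PS]. Inversion at an interior vertex turns its link into the boundary of a convex polytope. Cauchy's rigidity theorem and its higher-dimensional generalization then do, in the authors' words, "all the hard work". The Delaunay condition is not strict, so adjacent boundary simplices may be coplanar and their vertices need not be extreme points. Written out along the standard route [AZ, A, Pak], this hard work consists of:

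- the arm lemma for convex spherical polygons;
- the lemma on four sign changes around a vertex;
- the count of sign changes by Euler's formula;
- Alexandrov's extension to flat edges and non-extreme vertices;
- the passage to $n\ge4$, through a spherical version of the three-dimensional theorem.

Cauchy's theorem in $\mathbb R^3$ has other proofs, by Pogorelov and Volkov [Po] and by Sen'kin and Zalgaller; see [Pak]. Rigidity of general convex hypersurfaces in higher dimensions is due to Sen'kin [S] in the $C^1$ case and to Borisenko [B] without smoothness, and it needs heavier tools.

### What is new

The contribution is the proof. All five items above are replaced by Lemma 1, which rests on one divergence identity, and the two-step proof of Proposition 2. There is no sign counting, no induction on dimension, and no case analysis for degenerate faces. Beyond elementary Euclidean geometry and calculus, we use only two standard facts:

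- The nearest-point map onto a closed convex set is 1-Lipschitz.
- A Möbius transformation fixing $\infty$ is a similarity.

Several ideas are borrowed.

- The reduction by inversion in Section 4 is that of [PS]. We prove it again in a shorter form.
- Comparing the distances from two points, and moving the points until one distance function touches the other, is Sen'kin's strategy [S, B]. I know the older Russian work mainly through later accounts and claim no priority for this strategy. Here it is arranged so that contact occurs at exactly one vertex, which removes all equality cases.
- Shortening a path by nearest-point projection is the Busemann–Feller lemma.
- For $n=3$, the integral $I(t)$ in Lemma 1 is the total angle around a height of a generalized convex cap. Its monotonicity belongs to the theory of Volkov and Izmestiev; see [I]. Winter [W] proved a relative of Lemma 1 for polytopes by spectral methods.

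To my knowledge, the dimension-free proof of Lemma 1 and the resulting proofs of Proposition 2 and the Theorem are new.

## 2. A lemma on cones

A *triangulated cone* is a convex polyhedral cone $C\subsetneq\mathbb R^n$, with apex $0$ and nonempty interior, whose boundary is subdivided face to face into finitely many simplicial cones. Those of dimension $n-1$ are *cells*, and those of dimension $n-2$ are *ridges*. Each ridge lies in exactly two cells. Adjacent cells may be coplanar, and $C$ may contain lines.

**Lemma 1.** *Let $C,C'$ be triangulated cones in $\mathbb R^n$, $n\ge3$. Let $x\mapsto x'$ be a homeomorphism $\partial C\to\partial C'$ that maps each cell onto a cell by a linear isometry. Let $a\in C$ and $a'\in C'$ be unit vectors. Then*
$$f(x)=\langle a',x'\rangle-\langle a,x\rangle$$
*cannot be positive on all of $\partial C\setminus\{0\}$.*

The idea is that raising the height function on $\partial C$ strictly increases the Gaussian measure of its shadow, whereas both shadows are whole hyperplanes.

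*Proof.* Suppose $f>0$ on $\partial C\setminus\{0\}$. This amounts to finitely many strict inequalities, one for each ray of the subdivision. So we may perturb $a$ and $a'$ to unit vectors in the interiors of $C$ and $C'$. For $0\le t\le1$ and $x\in\partial C$ put
$$z(x)=z_t(x)=(1-t)\langle a,x\rangle+t\langle a',x'\rangle ,$$
so that $\partial_t z=f$.

All gradients and divergences are taken within a cell. On each cell $z$ is linear. We have $|\nabla z|<1$ for $t=0$ and $t=1$, because an interior vector lies in no supporting hyperplane. Hence $|\nabla z|<1$ for all $t$. Define
$$h=\sqrt{1-|\nabla z|^2},\qquad \rho=e^{(z^2-|x|^2)/2},\qquad I(t)=\int_{\partial C}\rho\,h .$$
The weight $\rho$ has Gaussian decay, uniformly in $t$. This justifies differentiating under the integral and using the divergence theorem on the unbounded cells.

**Step 1: $I(0)=I(1)$.** Since $a$ is interior to $C$, every line parallel to $a$ meets $\partial C$ exactly once. So the orthogonal projection $x\mapsto y$ from $\partial C$ to $a^\perp$ is a bijection. For $t=0$, its Jacobian is $h$ and $|y|^2=|x|^2-z^2$. Therefore
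$$I(0)=\int_{a^\perp}e^{-|y|^2/2}\,dy=(2\pi)^{(n-1)/2}.$$
The same computation for $C'$ and $a'$ gives the same value for $I(1)$.

**Step 2: $z$ is convex across every ridge, and strictly so across one.** Let $R$ be the ridge between cells $F$ and $G$. Let $e_F$ and $e_G$ be the unit vectors perpendicular to $R$ that point into $F$ and $G$, and put
$$\alpha_R=\langle\nabla z|_F,e_F\rangle,\qquad \beta_R=\langle\nabla z|_G,e_G\rangle .$$
By convexity, $C$ lies in the dihedral angle of size at most $\pi$ bounded by $F$ and $G$. The vector $e_F+e_G$ is zero or bisects this angle. So for $t=0$ we get $\alpha_R+\beta_R=\langle a,e_F+e_G\rangle\ge0$. The same argument in $C'$ applies for $t=1$. Since $\alpha_R+\beta_R$ is affine in $t$,
$$\alpha_R+\beta_R\ge0\qquad\text{for all }R\text{ and all }t\in[0,1].\tag{1}$$

For a rapidly decaying vector field $V$ that is smooth and tangent on each cell, the divergence theorem gives
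$$-\int_{\partial C}\operatorname{div}V=\sum_R\int_R\big(\langle V|_F,e_F\rangle+\langle V|_G,e_G\rangle\big).\tag{2}$$
Take $V=e^{-|x|^2/2}\,\nabla f$. Then $-\operatorname{div}V=e^{-|x|^2/2}f$ has positive integral. So for some ridge
$$0<\langle\nabla f|_F,e_F\rangle+\langle\nabla f|_G,e_G\rangle=\partial_t(\alpha_R+\beta_R).$$
At this ridge, (1) is strict for all $t>0$.

**Step 3: $I$ is strictly increasing.** On a cell, $\nabla z$ and $h$ are constant and $\langle x,\nabla z\rangle=z$. Hence $\langle\nabla\rho,\nabla z\rangle=\rho\,\langle z\nabla z-x,\nabla z\rangle=-\rho zh^2$, and
$$\partial_t(\rho h)=\rho zfh-\frac{\rho}{h}\langle\nabla f,\nabla z\rangle=-\operatorname{div}\Big(\frac{\rho f}{h}\,\nabla z\Big).$$
Now apply (2). At a ridge $R$ we have $h^2|_F=c_R-\alpha_R^2$ and $h^2|_G=c_R-\beta_R^2$, with the same constant $c_R=1-|\nabla(z|_R)|^2$. Thus
$$I'(t)=\sum_R\left(\frac{\alpha_R}{\sqrt{c_R-\alpha_R^2}}+\frac{\beta_R}{\sqrt{c_R-\beta_R^2}}\right)\int_R\rho f .$$
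The function $s\mapsto s/\sqrt{c_R-s^2}$ is odd and strictly increasing, so each bracket has the sign of $\alpha_R+\beta_R$. Each integral $\int_R\rho f$ is positive, because $\dim R=n-2\ge1$. By Step 2, $I'(t)>0$ for $t>0$. This contradicts Step 1. ∎

The hypothesis $n\ge3$ enters only through the positivity of $\int_R\rho f$. For $n=2$ the only ridge is the apex, where $f=0$.

## 3. Sliding a point

A *triangulated polytope* is a convex polytope in $\mathbb R^n$ with nonempty interior, together with a triangulation of its boundary. "Vertex" and "edge" refer to the triangulation, so vertices need not be extreme points. The following is the Cauchy–Alexandrov theorem in the form we need.

**Proposition 2.** *Let $P,Q$ be triangulated polytopes in $\mathbb R^n$, $n\ge3$, with vertices $p_i$ and $q_i$. Suppose that $q_i\mapsto p_i$ is a combinatorial isomorphism preserving edge lengths. Then $|p_j-p_k|=|q_j-q_k|$ for all $j,k$.*

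*Proof.* The simplicial map $\partial Q\to\partial P$ is an isometry on each simplex, so it preserves lengths of paths. By symmetry, it suffices to rule out
$$|q_j-q_k|<|p_j-p_k|.\tag{3}$$
Assume (3). For each $i$, let $B_i$ be the closed ball with centre $q_i$ and radius $r_i=|p_i-p_k|$. Then (3) says that $q_k\in\operatorname{int}B_j$.

Say that a point $b$ *sees* $q_i$ if the segment $[b,q_i]$ misses $\operatorname{int}Q$. This is a closed condition on $b$, so the set
$$X=\bigcup_i\{b\in B_i:\ b\text{ sees }q_i\}$$
is compact. Choose a supporting hyperplane $H$ of $Q$ at $q_k$, with outer normal $\nu$, and let $L=\{q_k+s\nu:s>0\}$.

**Step 1: $L$ misses $X$.** Suppose $b\in L$ sees $q_i$. The segment $[b,q_i]$ meets $H$ at a point $c$, and $|q_k-c|<|b-c|$ by Pythagoras. So the broken line $q_k\,c\,q_i$ is shorter than $|b-q_i|$, and it misses $\operatorname{int}Q$.

The nearest-point map onto $Q$ sends this broken line to a path in $\partial Q$ from $q_k$ to $q_i$ that is no longer. The corresponding path in $\partial P$ joins $p_k$ to $p_i$. Hence $r_i<|b-q_i|$, that is, $b\notin B_i$.

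**Step 2: contact at a single vertex.** By (3), $L$ contains a closed ray starting in $\operatorname{int}B_j$. By Step 1 this ray has positive distance from $X$. Translate it slightly so that it still starts in $B_j$, still misses $X$, and also misses all the sets $\partial B_i\cap\partial B_l$ with $i\ne l$. This is possible because the centres are distinct: these sets are spheres of dimension $n-2$, points, or empty, so their projections to $\nu^\perp$ have measure zero.

Let $b$ be the last point of the translated ray that lies in $\bigcup_i B_i$. It is interior to no ball, so it belongs to exactly one ball $B_i$. Thus
$$|b-q_i|=|p_k-p_i|,\qquad |b-q_l|>|p_k-p_l|\quad\text{for all }l\ne i.\tag{4}$$

Let $C=\mathbb R_{\ge0}(Q-q_i)$ and $C'=\mathbb R_{\ge0}(P-p_i)$ be the tangent cones, triangulated by the simplices at $q_i$ and $p_i$. The simplicial map induces a map $x\mapsto x'$ as in Lemma 1. Put
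$$a=b-q_i,\qquad a'=p_k-p_i .$$
Clearly $a'\in C'$. Since $b\in B_i\setminus X$, the segment $[b,q_i]$ meets $\operatorname{int}Q$. So $a\in C$ and $a\neq0$. By (4), $|a|=|a'|$.

For a neighbour $q_l$ of $q_i$, take $x=q_l-q_i$, so that $x'=p_l-p_i$. Then $|x|=|x'|$, and (4) says $|a-x|>|a'-x'|$. Squaring gives
$$\langle a,x\rangle<\langle a',x'\rangle .$$
These vectors $x$ generate the cells, so the inequality holds on all of $\partial C\setminus\{0\}$. After dividing $a$ and $a'$ by their common length, this contradicts Lemma 1. ∎

## 4. Proof of the Theorem

Let $S_c$ denote inversion in the unit sphere centred at $c$. It satisfies
$$|S_cx-S_cy|=\frac{|x-y|}{|x-c|\,|y-c|}.\tag{5}$$

### (b) implies (a)

If $T$ fixes $\infty$, it is a similarity and a constant $u$ works. Otherwise $c=T^{-1}(\infty)$ is not a vertex, and $T=A\circ S_c$ for a similarity $A$, of ratio $\lambda$ say. By (5), $e^{u(v)}=\lambda/|v-c|^2$ works.

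### (a) implies (b)

A vertex $v$ is interior exactly when the cones at $v$ spanned by its $n$-simplices cover $\mathbb R^n$. Cones of dimension $n-2$ cannot separate $\mathbb R^n$, so this happens exactly when every $(n-1)$-simplex containing $v$ lies in two $n$-simplices. This condition is combinatorial, so $v'$ is interior whenever $v$ is.

**Step 1: a star gives a convex polytope.** Let $v$ be an interior vertex with neighbours $v_i$, and take $v$ as the origin. For each $n$-simplex $\sigma\ni v$, let $g_\sigma$ be the linear function with $g_\sigma(v_i)=|v_i|^2$ for all $v_i\in\sigma$. Then
$$D_\sigma=\{x:|x|^2<g_\sigma(x)\}.$$
Let $g$ be the continuous function on $\mathbb R^n$ that equals $g_\sigma$ on the cone spanned by $\sigma$. It is positive away from $0$.

Suppose $\sigma,\tau\ni v$ share an $(n-1)$-face, and let $v_j$ be the vertex of $\tau$ not in $\sigma$. The function $g_\tau-g_\sigma$ vanishes on the common face. The Delaunay condition gives $g_\sigma(v_j)\le|v_j|^2=g_\tau(v_j)$. So $g=\max(g_\sigma,g_\tau)$ on the union of the two cones. Hence $g$ is convex on every line avoiding the cones of dimension $n-2$. Such lines are dense, so $g$ is convex.

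Therefore $P=\{g\le1\}$ is a convex polytope. Its boundary is triangulated by a copy of the link of $v$, with vertices $p_i=v_i/|v_i|^2=S_v(v_i)$. Moreover $S_v(D_\sigma)=\{g_\sigma>1\}$. This is the *outer* open half-space of the boundary simplex of $P$ corresponding to $\sigma$.

**Step 2: a Möbius transformation for each star.** The same construction at $v'$ gives a triangulated polytope $P'$ with vertices $p_i'=S_{v'}(v_i')$. For each edge $[v_i,v_j]$ of the link, (5) and (a) give
$$|p_i'-p_j'|=\frac{|v_i'-v_j'|}{|v_i'-v'|\,|v_j'-v'|}=e^{-u(v)}\,|p_i-p_j| .$$
By Proposition 2, applied to $P$ and $e^{u(v)}P'$, we have $|p_i'-p_j'|=e^{-u(v)}|p_i-p_j|$ for all pairs $i,j$. So there is a similarity $A$ with $A(p_i)=p_i'$ for all $i$. It maps $P$ onto $P'$, and hence outer half-spaces to the corresponding outer half-spaces.

Put $T_v=S_{v'}\circ A\circ S_v$. Then for every $n$-simplex $\sigma\ni v$,
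$$T_v(x)=x'\ \text{ for all vertices }x\text{ of }\sigma,\qquad T_v(D_\sigma)=D_{\sigma'}.\tag{6}$$

**Step 3: these transformations agree.** Let $v,w$ be adjacent interior vertices. By condition 1 they lie in a common $n$-simplex $\sigma$. By (6), $T_w^{-1}T_v$ fixes the vertices of $\sigma$ and preserves $D_\sigma$.

Its conjugate by $S_v$ fixes $\infty$, so it is a similarity. This similarity fixes the $n$ vertices of a boundary simplex of $P$, and hence fixes their hyperplane pointwise. It also preserves the outer half-space. So it is the identity, and $T_v=T_w$.

By condition 3, all the $T_v$ equal a single transformation $T$. By conditions 1 and 2, every vertex $x$ lies in an $n$-simplex with an interior vertex. So $T(x)=x'$ by (6). ∎

## 5. Remark: the Theorem contains Proposition 2

Let $P,Q$ be as in Proposition 2, each with $0$ in its interior. Invert their vertices by $S_0$ and cone the resulting boundary complexes from $0$. Step 1 of Section 4, read backwards, shows that this gives two locally Delaunay discrete domains. By (5) they satisfy (a), with $u(0)=0$ and $e^{u(S_0p_i)}=|p_i|^2/|q_i|^2$.

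The transformation $T$ in (b) fixes $0$. So $S_0TS_0$ is a similarity taking each $p_i$ to $q_i$, and it is an isometry because it preserves edge lengths.

Thus every complete proof of the Theorem also proves Proposition 2, in all dimensions $n\geq 3$ and with flat faces allowed. This is the part that [PS] imports and that Sections 2 and 3 prove directly.

## References

[A] A. D. Alexandrov, *Convex Polyhedra*, Springer, 2005.

[AZ] M. Aigner and G. M. Ziegler, *Proofs from THE BOOK*, Springer, 2004, chapter "Cauchy's rigidity theorem".

[B] A. A. Borisenko, *Rigidity of convex hypersurfaces in multidimensional spaces of constant curvature*, arXiv:2406.15761.

[I] I. Izmestiev, *A variational proof of Alexandrov's convex cap theorem*, arXiv:math/0703169.

[Pak] I. Pak, *Lectures on Discrete and Polyhedral Geometry*, book manuscript, 2010.

[Po] A. V. Pogorelov, *A new proof of rigidity of convex polyhedra*, Uspekhi Mat. Nauk 11:5 (1956), 207–208.

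[PS] U. Pinkall and B. Springborn, *A discrete version of Liouville's theorem on conformal maps*, arXiv:1911.00966.

[S] E. P. Sen'kin, *Bending of convex surfaces*, Itogi Nauki i Tekhniki, Ser. Probl. Geom. 10 (1978), 193–222; English translation in J. Soviet Math. 14 (1980), 1287–1305.

[W] M. Winter, *Rigidity, tensegrity, and reconstruction of polytopes under metric constraints*, Int. Math. Res. Not. (2024), doi:10.1093/imrn/rnad298; arXiv:2302.14194.
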